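\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
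\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Mumford--Tate groups of Lagrangian fibers via the cubic form]
{The Mumford--Tate group of a Lagrangian fiber via the Donagi--Markman cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Varvak's classification of the Mumford--Tate groups of very
general fibers of Lagrangian fibrations on primitive symplectic varieties. The second
derivative test, applied to the Donagi--Markman cubic on the unit sphere, produces an
element of rank one in the Mumford--Tate Lie algebra of a non-isotrivial fibration.
The proof needs neither the local structure of singular fibers nor Satake's
classification. We also correct one case of the statement: for isotrivial fibrations of
torus quotients, and only for these, \(\GL_2\) may be replaced by a non-split inner form.
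\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Hodge structure of the very general fiber of a Lagrangian
fibration. We first fix the terminology.

\begin{definition}
Let \(X\) be a normal compact K\"ahler variety of dimension \(2g\) which is
\(\Q\)-factorial and log-terminal.
\begin{enumerate}
\item We call \(X\) {\bf primitive symplectic} if \(H^1(X,\mathcal{O}_X)=0\) and the
holomorphic 2-forms on \(X^{\mathrm{sm}}\) are the multiples of one non-degenerate form
\(\sigma\), which extends to a resolution of \(X\).
\item A {\bf Lagrangian fibration} is a surjective morphism \(f:X\to B\) to a normal
variety whose fibers are connected, \(g\)-dimensional, and isotropic for \(\sigma\).
\item We call \(X\) a {\bf torus quotient} if it is the quotient of a complex torus by a
finite group.
\end{enumerate}
\end{definition}

The smooth fibers of a Lagrangian fibration of a primitive symplectic variety are Abelian
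varieties. The fibration is \emph{isotrivial} if their period map is constant. Otherwise
one says that it \emph{varies maximally}, a name justified by Bakker's theorem
\cite{bakker} that the period map is then generically finite. We prove the following
result, which is due to Varvak \cite[Theorem 1.2]{varvak26} apart from the form of the
last case.

\begin{theorem}\label{main}
Let \(f:X\to B\) be a Lagrangian fibration of a primitive symplectic variety of dimension
\(2g\), and let \(X_b\) be a very general fiber. As algebraic groups over \(\Q\),
\[
\MT(X_b)\simeq
\begin{cases}
(\Gm\times\Sp_{2g/k}^k)/\{\pm1\} & \text{for some } k\mid g,\text{ if } f
   \text{ varies maximally,}\\
\mathrm{Res}_{K/\Q}\mathbb{G}_{m,K} & \text{if } f \text{ is isotrivial and } X_b
   \text{ is isogenous to } E^g,\\
 & \quad\text{with } E \text{ an elliptic curve with CM by } K,\\
\bD^\times & \text{otherwise.}
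\end{cases}
\]
Here \(\bD\) is an indefinite quaternion algebra over \(\Q\), and \(\bD^\times=\GL_2\)
unless \(X\) is a torus quotient.
\end{theorem}

In \cite{varvak26} the groups are listed up to isogeny, and the last is given as \(\GL_2\)
for every \(X\). Since \(\bD^\times_\R\simeq\GL_{2,\R}\), Theorem \ref{main} contains that
statement in full if the isogeny is taken over \(\R\) or \(\C\). Over \(\Q\) the exception
cannot be removed: in Example \ref{example} the algebra \(\bD\) is a division algebra. The
results on isotrivial fibrations quoted in \cite{varvak26}, from \cite{klm} and
\cite{varvak25}, concern smooth \(X\) and are not affected.

The proof also identifies the representation of \(\MT(X_b)\), and so gives the geometric
form of the classification \cite[Corollary 1.3]{varvak26}.

\begin{corollary}\label{cor}
If \(f\) varies maximally, then \(X_b\) is isogenous to a product of \(k\) pairwise
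non-isogenous Abelian varieties of dimension \(g/k\), each with Mumford--Tate group
\(\mathrm{GSp}_{2g/k}\).
\end{corollary}

Varvak's argument turns on a nilpotent operator of rank one, which he obtains from the
monodromy around a discriminant divisor. To bound its rank he extends the isomorphism
between \(T_B\) and the Hodge bundle across the discriminant, which rests on the theory of
Hodge modules. To find the divisor he uses maximal variation, the results of \cite{gmst}
on compact subvarieties of \(\mathcal{A}_g\), and a case analysis of Satake's list. He
also uses the irreducibility of the monodromy over \(\C\) \cite{varvak25}.

We keep the idea of looking for an operator of rank one, but we find it at a smooth fiber,
and we use none of these results. Besides the foundational facts recalled in \S2.1, the
only theorem on symplectic varieties that we quote is the lemma of Matsushita and Voisin
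(Lemma \ref{irreducible}), on which \cite{bakker} and \cite{varvak25} also depend.

\subsection*{Proof outline}

Let \(V=H^1(X_b,\Q)\), let \(\fh\subseteq\fsp(V)\) be the Lie algebra of the special
Mumford--Tate group, and suppose that \(f\) is not isotrivial. The derivatives of the
period map lie in \(\fh_\C\), and they are the contractions of a symmetric cubic form. In
the direction where the cubic is largest, the contraction has a simple top singular value.
Iterated brackets isolate it and give an element of rank one in \(\fh_\C\). Linear algebra
then yields a splitting \(V_\R=U_1\oplus\dots\oplus U_k\) with
\(\fh_\R=\bigoplus\fsp(U_i)\).

It remains to see that the \(U_i\) are rational, that is, to exclude real multiplication.
The splitting makes \(B\) locally a product, with the period map of \(U_i\) depending only
on the \(i\)-th factor. This forces the monodromy of \(U_1\) to be discrete, so the fibers
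of its period map can be compactified. By the maximum principle, the period map of a
Galois conjugate of \(U_1\) is locally constant on these fibers. No \(U_j\) with
\(j\neq1\) has this property, so \(U_1\) is rational.

Standard facts and the example are collected in \S2. In \S3 we construct the real
splitting. In \S4 we show that it is rational, treat isotrivial fibrations, and deduce
Theorem \ref{main}.

\section{Preliminaries}

\subsection{The variation of Hodge structures and its Mumford--Tate group}

There is a smooth quasi-projective dense open subset \(B^\circ\subseteq B\) over which
\(f\) is a smooth family \(X^\circ\to B^\circ\) of Abelian varieties; see \cite{bakker} and
\cite[\S2.3]{kamenova-lehn}. We trivialize \(R^1f_*\Q\) on the universal cover \(\wt B\) of
\(B^\circ\), and write \(V\) for its fiber and \(\Gamma\subseteq\GL(V_\Z)\) for the
monodromy group. At \(t\in\wt B\) we have \(V_\C=F_t\oplus\ol F_t\) with \(F_t=H^{1,0}\).
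Let \(J_t\in\End(V_\R)\) act by \(i\) on \(F_t\) and by \(-i\) on \(\ol F_t\).

\begin{lemma}[Matsushita, Voisin; see {\cite[Lemma 5 and its proof]{bakker}}]
\label{irreducible}
The \(\Gamma\)-invariant alternating forms on \(V\) are the multiples of a single
polarization \(Q\). In particular, \(V_\R\) is irreducible as a real variation of Hodge
structures.
\end{lemma}

We give \(F_t\) the Hodge norm \(\|x\|^2=iQ(x,\ol x)\). The special Mumford--Tate group
\(H_t\) is the smallest \(\Q\)-subgroup of \(\Sp(V,Q)\) whose real points contain the circle
\(\exp(\R J_t)\). It is connected and reductive, and the Mumford--Tate group is
\(\Gm\cdot H_t\).

\begin{theorem}[Deligne, Andr\'e {\cite[\S\S4--5]{andre}}]\label{andre}
There is a group \(H\) such that \(H_t\subseteq H\) for all \(t\), with equality for very
general \(t\). It is normalized by \(\Gamma\), and the identity component of the Zariski
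closure of \(\Gamma\) is a normal subgroup of \(H\).
\end{theorem}

We write \(\fh\) for the Lie algebra of \(H\). Thus \(J_t\in\fh_\R\) for every \(t\).

\subsection{The periods of the symplectic form}

Contraction with \(\sigma\) gives an isomorphism from the tangent bundle of \(B^\circ\) to
the Hodge bundle \(F\). Regard it as a \(V_\C\)-valued 1-form on \(\wt B\). Its value on a
flat family of 1-cycles is the integral of the closed form \(\sigma\) over these cycles, so
it is closed. Hence it is the differential of a holomorphic map
\begin{equation}\label{phi}
\varphi:\wt B\to V_\C,\qquad d\varphi_t:T_t\wt B\xrightarrow{\ \sim\ }F_t .
\end{equation}
This is the usual construction of special coordinates \cite{donagi-markman,freed}.

\subsection{Period maps with discrete monodromy}

Let \(S\) be the complement of a simple normal crossing divisor in a smooth projective
variety \(\ol S\). Let \(W\) be a polarized real variation of Hodge structures of type
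\(\{(1,0),(0,1)\}\) on \(S\), with monodromy group \(\Gamma_W\) and Siegel space
\(\bbH(W)\). Let \(S_W\) be the complement in \(\ol S\) of those boundary components around
which \(W\) has non-trivial monodromy. The local system extends to \(S_W\), and the kernel
of its monodromy defines a connected \(\Gamma_W\)-cover \(\wt S_W\to S_W\).

The next lemma is due to Griffiths \cite[\S9]{griffiths}. We recall the proof, since we
need it without an integral structure.

\begin{lemma}\label{proper}
If \(\Gamma_W\) is discrete and torsion-free, then the period map extends to a proper
holomorphic map \(\wt S_W\to\bbH(W)\).
\end{lemma}

\begin{proof}
As \(\bbH(W)\) is biholomorphic to a bounded convex domain, the map extends by Riemann's
theorem and the maximum principle. The group \(\Gamma_W\) acts freely and properly
discontinuously on \(\bbH(W)\), and by base change it suffices to show that
\(S_W\to\Gamma_W\backslash\bbH(W)\) is proper.

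If it is not, there are points \(s_n\in S\) which tend to a point of a removed component,
and whose periods have lifts \(x_n\) converging in \(\bbH(W)\). The coordinate circle around
that component through \(s_n\) lies in a punctured disk in \(S\), where its hyperbolic
length tends to zero. Holomorphic maps do not increase the Kobayashi distance \(d\), so
there are \(\gamma_n\in\Gamma_W\smallsetminus\{1\}\) with \(d(x_n,\gamma_nx_n)\to0\). This
is impossible for a free and properly discontinuous action.
\end{proof}

\subsection{An example with quaternionic multiplication}

The following example is not used in the proof. It shows that the last case of Theorem
\ref{main} cannot be improved. Fibrations of this shape go back to Matsushita, and were
studied by Schwald \cite{schwald}.

\begin{example}\label{example}
Let \(\bD=(-1,3)_\Q\). This quaternion algebra is indefinite, and it is a division algebra
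because 3 is not a sum of two rational squares. The algebras \((-1,-1)_\Q\) and
\((-1,-3)_\Q\) are spanned by finite groups of units, of orders 8 and 12, and their tensor
product is \(M_2(\bD)\). So a finite group \(G\) acts faithfully on \(M=\bD^2\) with
commutant \(\bD\), and \(M_\R=\rho\otimes\R^2\) for an absolutely irreducible real
representation \(\rho\) of dimension 4.

Choose a \(G\)-stable lattice \(\Lambda\subseteq M\). Choose \(J\in\bD_\R=M_2(\R)\) with
\(J^2=-1\), lying in \(K_\R\) for no quadratic subfield \(K\subseteq\bD\). Then
\(A=(M_\R,J)/\Lambda\) is a complex torus with tangent representation \(\rho_\C\). It is an
Abelian fourfold: the invariant alternating forms on \(M_\R\) make up a line, which is
defined over \(\Q\) and is spanned by the Riemann form
\(\pm\langle\ ,\ \rangle_\rho\otimes\det\). By the choice of \(J\), the reductive group
\(\MT(A)\subseteq\bD^\times\) is not a torus, so it equals \(\bD^\times\).

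The representation \(\rho_\C\oplus\rho_\C\) has no invariant linear form. It has a unique
invariant alternating form up to scaling, which is non-degenerate. Quotient singularities
are \(\Q\)-factorial and log-terminal, so \(X=(A\times A)/G\) is primitive symplectic. The
first projection \(X\to A/G\) is a Lagrangian fibration with general fiber \(A\). The
derived group of \(\MT(A)=\bD^\times\) is anisotropic, so \(\MT(A)\) is not isogenous to
\(\GL_2\) over \(\Q\). \qed
\end{example}

\section{The cubic form and the real splitting}

In this section \(f\) is not isotrivial. For \(u\in V_\C\) put \(N_u(x)=Q(u,x)u\). The
elements of rank one in \(\fsp(V_\C)\) are exactly the \(N_u\) with \(u\neq0\).

We will maximize a cubic form on a sphere, a device familiar from Ejiri's work on
Lagrangian submanifolds \cite{ejiri}. The outcome is suggested by the classification of
irreducible linear Lie algebras with non-zero first prolongation, due to Cartan and
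Kobayashi--Nagano \cite{kobayashi-nagano}, which we do not use.

\begin{lemma}\label{rank-one}
The Lie algebra \(\fh_\C\) contains an element of rank one.
\end{lemma}

\begin{proof}
Fix a point of \(\wt B\) where \(dJ\neq0\), and identify its tangent space with \(F\) by
\eqref{phi}. Since \(J_t\in\fh_\R\) for all \(t\), the operator
\(\theta_u=\frac1{2i}\partial_uJ\) lies in \(\fh_\C\) for every \(u\in F\). Let \(x\) be a
local holomorphic section of the Hodge bundle. Differentiating \(Jx=ix\) and
\(J\ol x=-i\ol x\) shows that \(\theta_ux\) is the \(\ol F\)-component of \(\partial_ux\),
and that \(\theta_u\ol x=0\). Since \(F\) is isotropic, for constant vector fields \(u,v,w\)
in a chart we get
\[
C(u,v,w):=Q(\theta_uv,w)=Q(\partial_u\partial_v\varphi,\partial_w\varphi).
\]
This is symmetric in \(u,v\). Differentiating \(Q(\partial_v\varphi,\partial_w\varphi)=0\)
shows that it is symmetric in \(v,w\) as well. So \(C\) is a non-zero symmetric trilinear
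form on \(F\), the cubic of Donagi--Markman \cite{donagi-markman}.

Let \(e_1\) maximize \(|C(v,v,v)|\) on the unit sphere of \(F\), and rescale \(C\) so that
\(C(e_1,e_1,e_1)=1\). If \(w\) is a unit vector orthogonal to \(e_1\) and
\(v=e_1\cos s+w\sin s\), then
\[
C(v,v,v)=1+3s\,C(e_1,e_1,w)+3s^2\left(C(e_1,w,w)-\tfrac12\right)+O(s^3).
\]
The real part is at most 1, and we may multiply \(w\) by any phase. Hence
\[
C(e_1,e_1,w)=0,\qquad |C(e_1,w,w)|\leq\tfrac12 .
\]
Complete \(e_1\) to a unitary basis \(e_1,\dots,e_g\) of \(F\). By the polarization
identity, the symmetric matrix \(A=(C(e_1,e_j,e_l))_{j,l}\) has the form
\[
A=\begin{pmatrix}1&0\\0&A'\end{pmatrix},\qquad \|A'\|_{\mathrm{op}}\leq\tfrac12 .
\]

For a \(g\times g\) matrix \(M\), let \(n(M)\) be the operator which kills \(\ol F\) and
sends \(e_j\) to \(\sum_lM_{lj}\ol e_l\). Then \(n(A)\) is a multiple of \(\theta_{e_1}\), so
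it lies in \(\fh_\C\). The algebra \(\fh_\C\) is stable under complex conjugation, and
\[
\big[[n(M),\ol{n(M)}],n(M)\big]=2\,n(M\ol MM).
\]
Starting from \(A\), the iterates of \(M\mapsto M\ol MM\) converge to
\(\mathrm{diag}(1,0,\dots,0)\). Since \(\fh_\C\) is closed, it contains
\(n(\mathrm{diag}(1,0,\dots,0))\), which has rank one.
\end{proof}

The next argument is a variant of Deligne's lemma on groups generated by symplectic
transvections \cite[\S4.4]{deligne80}.

\begin{proposition}\label{splitting}
There is a \(Q\)-orthogonal decomposition \(V_\R=U_1\oplus\dots\oplus U_k\) such that
\[
\fh_\R=\fsp(U_1)\oplus\dots\oplus\fsp(U_k).
\]
The group \(\Aut(\C)\) permutes the \(U_{i,\C}\), and \(\Gamma\) permutes them transitively.
In particular they have the same dimension \(2h\), and \(g=hk\).
\end{proposition}

\begin{proof}
The set \(R=\{u\in V_\C: N_u\in\fh_\C\}\) is Zariski closed. It is stable under \(H(\C)\),
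\(\Gamma\), and complex conjugation, so its span is the complexification of a real
subvariation. By Lemmas \ref{rank-one} and \ref{irreducible}, \(R\) spans \(V_\C\).

Write \(V_\C=W_1\oplus\dots\oplus W_k\) as a sum of irreducible \(H(\C)\)-modules. For
\(0\neq u\in R\), the operator \(N_u\) preserves each summand and has rank one, so it is
non-zero on exactly one \(W_i\). Then \(u\) lies in \(W_i\) and is orthogonal to the other
summands. Thus each \(W_i\) is spanned by \(R\cap W_i\), and the \(W_i\) are pairwise
orthogonal, hence symplectic.

Fix \(0\neq u\in R\cap W_i\). Its orbit \(O=H(\C)u\subseteq R\) is an irreducible variety
spanning \(W_i\). The points \(w\in O\) with \(Q(w,u)\neq0\) form a non-empty Zariski open
subset, so they span \(W_i\) too. Each of them is a multiple of
\(N_wu\in\fh_\C u=T_uO\). Therefore \(O\) is Zariski dense in \(W_i\), and
\(W_i\subseteq R\). The \(N_w\) with \(w\in W_i\) span \(\fsp(W_i)\), so
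\(\fh_\C\supseteq\bigoplus\fsp(W_i)\). Equality holds because \(H\) preserves \(Q\) and each
\(W_i\).

It follows that the \(W_i\) are pairwise non-isomorphic, so they are the only irreducible
submodules of \(V_\C\). Hence \(\Aut(\C)\) and \(\Gamma\) permute them. Each \(W_i\)
contains an eigenvector \(x\) of \(J_t\), and \(Q(x,\ol x)\neq0\). So \(\ol W_i\) is not
orthogonal to \(W_i\), which means that \(\ol W_i=W_i\) and \(W_i=U_{i,\C}\) for a real
subspace \(U_i\). Finally, the sum of a \(\Gamma\)-orbit of the \(U_i\) is a real
subvariation, so there is only one orbit.
\end{proof}

\section{Classification of the Mumford--Tate groups}

\subsection{Each factor has discrete monodromy}

We continue to assume that \(f\) is not isotrivial. Let \(S\to B^\circ\) be a connected
finite \'etale cover whose monodromy group \(\Gamma'\subseteq\Gamma\) preserves each \(U_i\)
and is trivial modulo 3. Fix a compactification \(\ol S\) as in \S2.3. No element of
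\(\Gamma'\) has a root of unity other than 1 as an eigenvalue. So \(\Gamma'\) and its images
\(\Gamma_i\subseteq\Sp(U_i)\) are torsion-free.

Each \(U_i\) is a real variation on \(S\), with a period map \(\cP_i\) to
\(\bbH_i:=\bbH(U_i)\). Some \(\cP_i\) is non-constant, so by transitivity all of them are.

\begin{lemma}\label{product}
Every point of \(S\) has a neighborhood of the form \(L_1\times\dots\times L_k\), with
\(L_i\) a connected manifold of dimension \(h\), on which each \(\cP_i\) is a non-constant
function of the \(i\)-th coordinate alone.
\end{lemma}

\begin{proof}
Write \(\varphi=(\varphi_1,\dots,\varphi_k)\), where \(\varphi_i\) takes values in
\(U_{i,\C}\). By \eqref{phi} the image of \(d\varphi_i\) is \(F\cap U_{i,\C}\), of constant
dimension \(h\). So \(\varphi_i\) is locally a submersion onto an \(h\)-dimensional
submanifold \(L_i\subseteq U_{i,\C}\), and \(\varphi\) is a local isomorphism to
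\(\prod L_i\). The Hodge filtration of \(U_i\) at \(s\) is the tangent space to \(L_i\) at
\(\varphi_i(s)\), so it depends only on \(\varphi_i(s)\).
\end{proof}

\begin{proposition}\label{discrete}
Each \(\Gamma_i\) is discrete in \(\Sp(U_i)\).
\end{proposition}

\begin{proof}
Suppose that \(\Gamma_1\) is not discrete. Then it is infinite, hence Zariski dense in
\(\Sp(U_1)\) by Theorem \ref{andre}. The Lie algebra of its topological closure is non-zero
and normalized by \(\Gamma_1\), so it is all of the simple algebra \(\fsp(U_1)\). Thus
\(\Gamma_1\) is dense in \(\Sp(U_1)\), and all its orbits in \(\bbH_1\) are dense.

We first show that \(h=1\). Apply Lemma \ref{proper} to \(V_\R\), and put
\(\wt S=\wt S_{V_\R}\) and \(\bbH'=\bbH_2\times\dots\times\bbH_k\). We get a proper map
\[
\cP=(\cP_1,\cP'):\wt S\to\bbH_1\times\bbH',
\]
whose image \(Y\) is a closed analytic set by Remmert's theorem. The pairs
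\((s,t)\in\wt S\times\wt S\) with \((\cP_1(s),\cP'(t))\in Y\) form a closed analytic set. It
has interior points by Lemma \ref{product}, so it is everything. Hence
\(Y=\cP_1(\wt S)\times\cP'(\wt S)\), and \(\cP_1(\wt S)\) is closed in \(\bbH_1\). Being
\(\Gamma_1\)-stable, it equals \(\bbH_1\). But \(\cP_1\) has rank at most \(h\), so
\(h(h+1)/2\leq h\) and \(h=1\).

Now each \(\bbH_i\) is the upper half plane \(\bbH\). By Lemma \ref{product}, the proper map
\(\cP=(\tau_1,\dots,\tau_g):\wt S\to\bbH^g\) is generically a local isomorphism. Remove from
\(\bbH^g\) the critical values and the images of points not lying over \(S\). What remains
is a \(\Gamma'\)-stable open set \(\Omega\), the complement of a proper analytic subset,
over which \(\cP\) is a covering of finite degree \(m\geq1\).

Choose a basis \(a,a'\) of \(U_1\) such that \(a+\tau_1a'\) spans the Hodge line. On
\(\cP^{-1}(\Omega)\) the function \(\tau_1\) is a local coordinate on \(L_1\), so
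\[
d\varphi_1=c\cdot(a+\tau_1a')\,d\tau_1,
\]
where \(c\) is holomorphic, nowhere zero, and locally a function of \(\tau_1\) alone. Up to
a constant, \(|c|^2(\Imag\tau_1)^3\) is the ratio of \(\|d\varphi_1\|^2\) to the Poincar\'e
metric \(|d\tau_1|^2/(\Imag\tau_1)^2\), so it is \(\Gamma'\)-invariant. Multiplying over the
fibers of \(\cP\) gives a positive \(\Gamma'\)-invariant function on \(\Omega\),
\[
r(\tau)=(\Imag\tau_1)^{3m}\prod_{\cP(s)=\tau}|c(s)|^2 .
\]
Locally \(r\) depends only on \(\tau_1\). The non-empty fibers of \(\tau_1:\Omega\to\bbH\)
are complements of proper analytic subsets of \(\bbH^{g-1}\), hence connected. So \(r\)
descends to a continuous \(\Gamma_1\)-invariant function on the open set
\(\tau_1(\Omega)\), and is constant by density. Since \(\log|c|\) is pluriharmonic, this
makes \(\log\Imag\tau_1\) harmonic, which is false.
\end{proof}

\subsection{Each factor is rational}

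\begin{proposition}\label{rational}
Each \(U_i\) is defined over \(\Q\).
\end{proposition}

\begin{proof}
By Proposition \ref{splitting}, an automorphism of \(\C\) carries \(U_{i,\C}\) to some
\(U_{j,\C}\). It suffices to show that \(j=i\). The monodromy operators are rational, so
one of them is trivial on \(U_i\) exactly when it is trivial on \(U_j\). Therefore
\(\wt S_{U_i}=\wt S_{U_j}\). By Proposition \ref{discrete} and Lemma \ref{proper}, both
\(\cP_i\) and \(\cP_j\) are holomorphic on this manifold, and the fibers of \(\cP_i\) are
compact. As \(\bbH_j\) is a domain in affine space, \(\cP_j\) is constant on every connected
component of these fibers. If \(j\neq i\), a slice \(L_j\) in Lemma \ref{product} is a
connected set on which \(\cP_i\) is constant and \(\cP_j\) is not, a contradiction.
\end{proof}

\subsection{Isotrivial fibrations}

Suppose now that \(f\) is isotrivial, so that \(J=J_t\) is constant. Then \(\Gamma\)
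commutes with \(J\). It preserves a lattice and the definite form \(Q(x,Jy)\), so it is
finite. The algebra \(\bD=\End_\Gamma(V)\) is therefore semisimple. Since \(J\in\bD_\R\), we
have \(\MT(X_b)\subseteq\bD^\times\).

\begin{lemma}\label{isotrivial}
Exactly one of the following holds.
\begin{enumerate}
\item \(X_b\) is isogenous to \(E^g\) for an elliptic curve \(E\) with CM by a field \(K\),
and \(\MT(X_b)=\mathrm{Res}_{K/\Q}\mathbb{G}_{m,K}\).
\item \(\bD\) is an indefinite quaternion algebra over \(\Q\), and \(\MT(X_b)=\bD^\times\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(a^\dagger\in\bD_\C\) be the \(Q\)-adjoint of \(a\in\bD_\C\). If \(a=a^\dagger\), then
\(Q(ax,y)\) is an invariant alternating form, so \(a\) is a scalar by Lemma
\ref{irreducible}. Hence every \(a\in\bD_\C\) satisfies a quadratic equation
\(a^2-(a+a^\dagger)a+a^\dagger a=0\) with scalar coefficients. As \(\bD_\C\) is semisimple
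and contains the non-scalar \(J\), it is \(\C\times\C\) or \(M_2(\C)\).

The group \(\MT(X_b)\) is connected and reductive, and it strictly contains the scalars. So
it is either a maximal torus of \(\bD^\times\), or all of \(\bD^\times\) with \(\bD\) a
quaternion algebra. In the first case it is the unit group of a quadratic subalgebra \(K\)
with \(K_\R=\R[J]\simeq\C\). The \(K\)-lines in \(V\) are then isomorphic Hodge
substructures of rank two, which gives (1). In the second case conjugation by \(J\) is a
non-trivial Cartan involution of \(H_\R\), the group of norm one in \(\bD_\R\). So this
group is not compact, and \(\bD\) is indefinite.
\end{proof}

It remains to decide when \(\bD\) can fail to split. The idea that ramification in
codimension one produces an elliptic factor is due to Kim--Laza--Martin \cite{klm}.

\begin{proposition}\label{torus}
If \(\bD\) is a quaternion division algebra, then \(X\) is a torus quotient.
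\end{proposition}

\begin{proof}
Let \(S\to B^\circ\) be the \(\Gamma\)-cover trivializing the monodromy, and let \(X'\to X\)
be the normal finite cover extending \(X^\circ\times_{B^\circ}S\to X^\circ\). The functorial
resolution \(Y\) of \(X'\) \cite[Chapter 3]{kollar} is a compact K\"ahler manifold with an
action of \(\Gamma\).

We first write \(\sigma^g\) as a product of holomorphic 1-forms on \(Y\). By the global
invariant cycle theorem, the restriction \(H^0(Y,\Omega^1_Y)\to F\) to a fiber is
surjective. Use an equivariant section to lift a basis \(e_j\) of \(F\) to forms
\(\alpha_j\), and write \(d\varphi=\sum\beta_j\otimes e_j\) with 1-forms \(\beta_j\) on \(S\).
By the definition of \(\varphi\), the form \(\sigma-\sum\beta_j\wedge\alpha_j\) is pulled
back from \(S\). Hence
\[
\sigma^g=g!\,\beta_1\wedge\alpha_1\wedge\dots\wedge\beta_g\wedge\alpha_g .
\]
Let \(\kappa\) be a K\"ahler form on a modification of \(Y\) which maps to a smooth
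compactification \(\ol S\). The push-forward of
\(\sigma\wedge\ol\alpha_l\wedge\kappa^{g-1}\) is a closed \((1,0)\)-current on \(\ol S\),
hence a holomorphic 1-form. On \(S\) it equals
\(\sum_j\beta_j\int_{X_b}\alpha_j\wedge\ol\alpha_l\wedge\kappa^{g-1}\), and these integrals
form a constant invertible matrix. So the \(\beta_j\) extend to \(\ol S\), and thus to
\(Y\). The \(\alpha_j\) and \(\beta_j\) span a \(\Gamma\)-module
\(\Theta\simeq F\oplus F^\vee\simeq V_\C\).

Suppose that \(X'\to X\) is ramified along a divisor, with index \(e>1\). At a general point
of it the cover has the form \((z,y)\mapsto(z^e,y)\), and some \(\gamma\in\Gamma\) acts by
\((z,y)\mapsto(\zeta z,y)\), with \(\zeta\) a primitive \(e\)-th root of unity. Since
\(\sigma\) is non-degenerate on \(X^{\mathrm{sm}}\), the form \(\sigma^g\) vanishes to order
exactly \(e-1\) along \(z=0\). Choose an eigenbasis of \(\Theta\) for \(\gamma^*\), with
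eigenvalues \(\zeta^{a_j}\), where \(0\leq a_j<e\). Its \(j\)-th member is \(z^{a_j}\) times
a form with at most a logarithmic pole along \(z=0\). Taking the wedge product gives
\(\sum a_j-1\leq e-1\). The eigenvalues of \(\gamma\) on \(V\) are symmetric under
inversion, so \(\sum a_j=\frac e2\rk(\gamma-1)\). Thus \(0<\rk(\gamma-1)\leq2\). But
\((\gamma-1)V\) is a vector space over \(\bD\), so its dimension over \(\Q\) is divisible by
4, a contradiction.

So \(\sigma^g\) has no zeros on the smooth locus of \(X'\), and the \(\alpha_j,\beta_j\) form
a coframe there. The dual vector fields extend to \(X'\) by normality and lift to \(Y\) by
functoriality, where they remain dual to the \(\alpha_j,\beta_j\). Hence the compact K\"ahler
manifold \(Y\) has trivial tangent bundle, and is a torus. The flows of these fields act
transitively on \(Y\) and preserve the exceptional locus, which is therefore empty. Thus
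\(X=Y/\Gamma\).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
If \(f\) is isotrivial, the theorem follows from Lemma \ref{isotrivial} and Proposition
\ref{torus}, since a quaternion algebra over \(\Q\) is either a division algebra or
\(M_2(\Q)\).

Otherwise, Propositions \ref{splitting} and \ref{rational} give an orthogonal decomposition
of \(V\) into \(k\) rational subspaces \(U_{i,\Q}\) of dimension \(2g/k\). The connected
\(\Q\)-groups \(H\) and \(\prod\Sp(U_{i,\Q})\) have the same Lie algebra, so they are equal.
The scalars in \(H\) are \(\pm1\), and therefore
\[
\MT(X_b)=\Gm\cdot H\simeq(\Gm\times\Sp_{2g/k}^k)/\{\pm1\}.
\]
The \(U_{i,\Q}\) are pairwise non-isomorphic Hodge substructures of \(H^1(X_b,\Q)\) with
Mumford--Tate groups \(\mathrm{GSp}(U_{i,\Q})\), which proves the corollary.
\end{proof}

\begin{remark}
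For non-isotrivial \(f\), the irreducibility of the monodromy representation \(V_\C\),
proved for smooth \(X\) in \cite{varvak25}, is now a consequence. The group \(\Gamma\) is
infinite, so by Theorem \ref{andre} its Zariski closure contains one of the factors
\(\Sp(U_i)\), and by transitivity all of them. An invariant subspace is then a
\(\Gamma\)-stable sum of some of the \(U_{i,\C}\), so it is \(0\) or \(V_\C\).
\end{remark}

\end{document}
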